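# Instability of queueing networks served in random order or in order of arrival

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study open multiclass queueing networks with Poisson arrivals and exponential service times. We show that service in random order can make such a network transient although every load is below one, and we prove two sharp forms of this statement. First, a transient network with prescribed loads exists if and only if the loads add up to more than one. Second, Kelly's condition of equal mean service times at each station cannot be relaxed by any fixed factor. For every $\kappa>1$ there are transient networks with arbitrarily small loads in which one station has two mean service times with ratio $\kappa$ and every other station has only one. Both results also hold for first-in first-out service and for a weighted version of processor sharing.

## 1. Introduction

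Since the early 1990s it has been known that a multiclass queueing network can be unstable even if every server has spare capacity. The first examples include the priority networks of Lu and Kumar [10] and of Rybko and Stolyar [12]. Examples with first-in first-out (FIFO) service were found by Bramson [2] and Seidman [13], and in [3] the loads were made arbitrarily small. More recent examples concern last-in first-out service with renewal arrivals [7] and the MaxWeight policy [8]. We refer to [6] for a survey.

The classical positive results rest on exact symmetries. A network is of *Kelly type* if all classes at a station have the same mean service time. With Poisson arrivals, exponential service times and loads below one, such a network has a product form equilibrium under FIFO and under service in random order [9]. Under processor sharing the same holds without the condition on the means [1, 9]. Bramson extended stability to general distributions for FIFO networks of Kelly type [4] and for head-of-the-line proportional processor sharing [5].

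These results leave two questions, which to our knowledge have not been answered. Is service in random order, which like processor sharing treats all waiting jobs alike, stable whenever the loads are below one? And does stability survive if the means at a station, or the shares of the server, are only nearly equal? The FIFO examples in [2, 3] rely on a large contrast between slow and quick service times. We answer both questions in the negative.

A *network* consists of $J$ single-server stations and finitely many classes, each attached to a station. Jobs arrive according to independent Poisson processes, change class according to a substochastic routing matrix, and eventually leave. The passage of a job through one class is a *visit*. It requires an independent exponential amount of service whose mean depends on the class. The *load* $\rho_j$ is the expected amount of work for station $j$ brought by the arrivals in one unit of time.

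**Assumption 1.1.** Servers do not idle while jobs are present, and all stations use the same one of the following disciplines.

(a) *Random order.* Whenever the server becomes free, it selects a waiting job uniformly at random and serves it to completion. A job that returns immediately to the same station takes part in this selection.

(b) *FIFO.* Visits are served in the order in which they begin.

(c) *Weighted processor sharing.* All jobs present are served simultaneously, at rates proportional to the mean service times of their classes.

In each case the network is a countable Markov chain. We call it *stable* if the empty state is positive recurrent, and *transient* if the number of jobs tends to infinity almost surely from every initial state. The following two theorems hold for each of the three disciplines.

**Theorem 1.2** (Prescribed loads). *Let $J\ge2$ and $\rho_1,\dots,\rho_J\in(0,1)$, and set $R=\rho_1+\dots+\rho_J$.*

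(a) *If $R\le1$, then every network with these loads empties almost surely. If $R<1$, it is stable.*

(b) *If $R>1$, then there is a transient network with exactly these loads.*

**Theorem 1.3** (Nearly equal means). *For every $\kappa>1$ and $\bar\rho\in(0,1)$ there is a transient network with the following properties. All loads are less than $\bar\rho$. At one station the mean service times take two values, whose ratio is $\kappa$. At every other station they take a single value.*

Part (a) of Theorem 1.2 is a well-known observation and holds for every non-idling discipline. Part (b) says that, in terms of the loads alone, the three disciplines guarantee nothing more.

Theorem 1.3 is false for $\kappa=1$ by the product form results above. Under discipline (c) it shows that processor sharing can be destabilized by giving some classes at one station a weight $\kappa$ instead of $1$. Our networks become very large as $\kappa\downarrow1$. We do not know whether the same is possible with a bounded number of stations.

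Holding a job back by means of many quick visits to one station is an idea of Bramson [2, 3]. Proving transience through a sequence of growing cycles goes back to [12] and [2]. We combine these with a virtual clock at each station, in the spirit of [11], which lets us treat the three disciplines together and argue path by path. The main new ingredient, needed for Theorem 1.3, is a compression mechanism. A group of jobs whose mean service time alternates between two values modulates the speed of a clock, and a smaller group that leaves and re-enters the station in step with this modulation becomes exponentially concentrated.

Section 2 introduces the clocks and the networks with prescribed loads (Section 2.1) and proves Theorem 1.2 (Section 2.2). Section 3 constructs the networks with nearly equal means (Section 3.1) and proves Theorem 1.3 (Section 3.2).

## 2. Networks with prescribed loads

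### 2.1. Construction and properties of the networks

Jobs present at time $0$ are regarded as beginning their visits at that time.

**Lemma 2.1.** *Every network can be constructed so that each station has a nondecreasing left-continuous clock $\phi$, each visit has a mark $\xi$, and a visit that begins at time $s$ and ends at time $t$ satisfies*
$$\phi(t)=\phi(s)+\xi .$$
*Given the arrivals and routes, the pairs formed by the mark and the service requirement are independent for different visits. The marks equal $1$ under FIFO and are standard exponential otherwise.*

*Proof.* In cases (a) and (b), take the marks independent of the service requirements. Give a visit that begins at time $s$ the stamp $\phi(s)+\xi$. Let the server select the smallest stamp, breaking ties by order of arrival, and advance the clock to that stamp immediately after the selection. The clock is constant at all other times.

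If $\xi=1$, the stamps are nondecreasing in the order of arrival, and we obtain FIFO. If the marks are exponential, then at each selection the stamps exceed the current reading by conditionally i.i.d. exponential amounts, by lack of memory. Hence the selection is uniform.

In case (c), let $\xi$ be the service requirement divided by its mean. Let $1/\phi'(t)$ be the sum of the means of the jobs present, and stop the clock when there are none. ∎

**Lemma 2.2.** *Suppose that, from some state accessible from the empty state, the network never empties with positive probability. Then it is transient.*

*Proof.* The empty state is not recurrent. Since it is accessible from every state, no state is recurrent. Only finitely many states have a given number of jobs. ∎

We now fix loads with $R>1$, read the indices of stations modulo $J$, and let $n$ be a large integer. There are $J$ types of jobs, each arriving at rate $1$. A job of type $i$ makes a *light stay* at each of the stations $i,i+1,\dots,i+J-1$, in this order. It then makes one *heavy visit* to station $i$ and leaves.

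The last light stay consists of $n$ consecutive visits, and each of the others of $3n$ visits. All these visits have mean $n^{-2}$. The heavy visit has mean $\rho_i-(3J-2)/n$, so that station $i$ has load $\rho_i$.

Call a job *regular* if its heavy visit has a mark of at most $n/4$, the marks of its last light stay have a sum in $(n/2,3n/2]$, and those of each other light stay have a sum greater than $2n$. The probability of this tends to $1$ as $n\to\infty$.

Start with $N$ jobs in the heavy class at station $0$ and no others. This state is accessible from the empty state. Given $\zeta>0$, choose first $n$ and then $N$ large. By the strong law of large numbers, with positive probability the following hold for all $t\ge0$.

- **(E1)** The light work of all jobs that have entered by time $t$, together with the heavy work of the irregular ones among them, is at most $\zeta(t+N)$.
- **(E2)** The heavy work of the type $i$ jobs arriving in $(0,t]$ differs from $\rho_it$ by at most $\zeta(t+N)$. The initial work differs from $\rho_0N$ by at most $\zeta N$.

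For the rest of the construction we work on this event. The letter $C$ denotes constants depending only on the loads, and $\zeta$ is small in terms of them.

Fix a time and a station $j$. A job is *behind* $j$ if it has not yet begun its light stay at $j$. The *batch* consists of the regular jobs in the heavy class at $j$. Regular jobs that are neither behind $j$ nor in the batch are *strays*.

**Lemma 2.3.** *At time $t$ and relative to station $j$, let $b$ be the remaining work of the batch and $y$ the remaining heavy work of the strays. Call a regular job* held *if it is behind $j$ at time $t$ or arrives later. If $b>y+C\zeta(t+N)$, then there is a time $t'\in[t+b,\,C(t+N)]$ with the following properties.*

(a) *Station $j$ is busy on $[t,t')$. At time $t'$, all held jobs that have arrived and are not of type $j+1$ are behind $j+1$.*

(b) *Let $v$ be the total heavy work of the held jobs of type $j+1$ that have arrived by $t'$. The quantities $b'$, $y'$ at time $t'$, relative to station $j+1$, satisfy*
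$$y'\le y+C\zeta(t+N),\qquad b'\ge v-2y-C\zeta(t+N).$$

*Proof.* (1) Let $\phi$ be the clock of station $j$. Let $\tau(x)$ be the infimum of the times after $t$ at which the station is empty or its clock exceeds $\phi(t)+x$. Set
$$s=\tau(n/2),\qquad t'=\tau(2n).$$
The station is busy on $[t,t')$. Since $\rho_j<1$, (E1) and (E2) give $t'\le C(t+N)$. The batch has left by time $s$, so $s\ge t+b$.

A held job begins its light stay at $j$ at a reading of at least $\phi(t)$. Hence it does not complete this stay by time $s$. If its type is not $j+1$, it does not complete it by time $t'$. This proves (a).

(2) Put $\Delta=\zeta(t'+N)$, and let $z\le y$ be the heavy work done on strays during $[t,t']$. During $[t,s]$ the stations other than $j$ do only light work and work on strays or irregular jobs. The same is true of station $j$ during $[s,t']$.

Since $s-t>y+\Delta$, the stations other than $j$ are simultaneously empty at some time in $[t,s]$. Let $e$ be the supremum of these times. Then
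$$t'-e\le z+\Delta. \tag{2.1}$$

A held job of type $j+1$ that arrived before $e$ has begun its last light stay by time $e$, at a reading of at most $\phi(t)+n/2$. It therefore enters the heavy class at $j+1$ during $(s,t']$. Thus every new stray is a job of type $j+1$ that arrived in $[e,t']$. By (E2) and (2.1),
$$y'\le y-z+\rho_{j+1}(t'-e)+2\Delta\le y+3\Delta .$$
Finally, the new batch contains the work $v$, except for that of the arrivals in $[e,t']$ and the work done at $j+1$ during $[s,t']$. By (2.1), each of these is at most $y+3\Delta$. ∎

### 2.2. Recurrence and transience

*Proof of Theorem 1.2.* (a) Let $U(t)$ be the total work that the jobs present at time $t$ still require along their routes. The upward jumps of $U$ form a compound Poisson process with mean $R$ per unit time. While $U$ is positive, it decreases at rate at least $1$. Hence $U$ is dominated by the workload of an $M/G/1$ queue with load $R$. The latter reaches $0$ almost surely if $R\le1$, and in finite expected time if $R<1$.

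(b) Put $t_k=0$ for $k\le0$. We obtain $t_{k+1}$ by applying Lemma 2.3 at time $t_k$ to station $k$, and write $b_k,y_k$ for the corresponding quantities. The first application is possible because $y_0=0$ and $b_0\ge(\rho_0-2\zeta)N$. It gives $N\le Ct_1$.

Let $\gamma=(1+R)/2>1$. Suppose that $t_1,\dots,t_k$ have been constructed and that
$$t_i\ge\gamma\,t_{i-J},\qquad 1\le i\le k. \tag{2.2}$$
Then $t_1+\dots+t_i\le Ct_i$ for $i\le k$, and Lemma 2.3(b) gives $y_i\le C\zeta t_i$.

By Lemma 2.3(a), a regular job of type $i$ that arrives in $(t_{i-J},t_i]$ is held in every application from its arrival up to time $t_i$. Hence (E1), (E2) and Lemma 2.3(b) yield
$$b_i\ge\rho_i(t_i-t_{i-J})-C\zeta t_i,\qquad 1\le i\le k. \tag{2.3}$$
In particular, $b_k\ge(\rho_k(1-1/\gamma)-C\zeta)t_k$. So the lemma applies again and defines $t_{k+1}$.

We sum (2.3), using $t_{i+1}-t_i\ge b_i$ and the periodicity of $\rho_i$:
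$$t_{k+1}\ge\sum_{i=k-J+1}^{k}\rho_it_i-C\zeta t_k\ge R\,t_{k+1-J}-C\zeta t_{k+1}.$$
The constants do not depend on $k$. For small $\zeta$ this proves (2.2) for $k+1$.

Thus $t_k\to\infty$, and station $k$ is busy on $[t_k,t_{k+1})$ for every $k\ge 0$. The network never empties on an event of positive probability, and Lemma 2.2 applies. ∎

## 3. Networks with nearly equal means

### 3.1. Construction and properties of the networks

The network will run through the following cycle. A station $H$ releases a group of jobs in a short time. Two stations $A$ and $D$ compress part of this group into an extremely tight convoy. The convoy passes through a long row of gates without dispersing, and newly arriving jobs cannot overtake it. Their backlog then floods $H$, where it traps a larger group.

**Parameters.** Set
$$a=\bar\rho/2,\qquad c=a/30,\qquad \mu=100/c,\qquad \beta=1/(8\mu),\qquad q=\kappa^{-1/2}.$$
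We choose small numbers $\theta$, $\sigma$, $\zeta$ and large numbers $n$, $T_0$, in this order. The number $\theta\le1/100$ depends only on $\kappa$. Put $\varepsilon=\sigma^4$ and $\eta=\varepsilon^4$. There are five types of jobs, with arrival rates
$$\lambda_0=1,\qquad\lambda_1=\lambda_2=\eta,\qquad\lambda_3=\theta\eta,\qquad\lambda_4=\theta^2\eta .$$
Further, let
$$h_1=\sigma^2/\eta,\qquad r_1=\lceil1/\sigma\rceil,\qquad h_2=q^{r_1}h_1,\qquad r_2=\lceil q^{-r_1}\rceil,$$
$$d_i=\frac{(1+\kappa)h_i\lambda_{i+1}}{2\eta}\quad(i=1,2),\qquad L=\Big\lceil\frac8{\beta\lambda_4}\Big\rceil,\qquad K=L+\lceil cL\rceil .$$

**Stays.** A *profile* is a step function $w:[0,\ell)\to\{1,\kappa\}$, extended by $0$ outside $[0,\ell)$. A *stay* of length $\ell$ with profile $w$ consists of $\lceil n\ell\rceil$ consecutive visits to one station, the $k$th having mean $w((k-1)/n)/n$. Unless stated otherwise, $w=1$ on $[0,\ell)$. For $i=1,2$ we define two pieces of route.

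- $W_i$ is a stay at $A$ of length $2r_ih_i$. Its profile $w_i$ equals $1$ and $\kappa$ alternately on intervals of length $h_i$, starting with $1$.
- $\Lambda_i$ is a stay of length $h_i/2$ at $A$, followed by $r_i$ loops. A loop is a stay of length $d_i$ at $D$ followed by a stay of length $h_i$ at $A$.

**Routes.** Besides $H$, $A$ and $D$ there are *gates* $G_1,\dots,G_K$ and *throttles* $E_1,\dots,E_L,E'_1,\dots,E'_K$. A throttle is passed in a single visit with mean $1/\mu$.

Jobs of type $0$ pass through $E_1,G_1,\dots,E_L,G_L$, with a stay of length $2\beta$ at each gate. They then make a stay of length $a$ at $H$ and leave.

Jobs of types $1$ to $4$ pass through $E_1',G_1,\dots,E_K',G_K$, again with stays of length $2\beta$. They then enter the *trap*: they make visits of mean $1/n$ to $H$, each of which is the last one with probability $\varepsilon^3/n$. We regard this as a stay of random length. After the trap their routes are as follows.

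| Type | Remainder of the route |
|---|---|
| 1 | a stay of length $20\kappa\sigma/\eta$ at $D$ |
| 2 | $W_1$ |
| 3 | $\Lambda_1$, then $W_2$ |
| 4 | $\Lambda_1$, then $\Lambda_2$, then stays of length $\beta$ at $G_1,\dots,G_K$ |

The last part of the route of type $4$ is called the *second passage*. It avoids the throttles. We refer to type $0$, and to types $1$ to $4$ taken together, as the two *streams*.

Constants in $O(\cdot)$ may depend on $\kappa,\bar\rho,\theta$, but not on $\sigma$. In particular, $K=O(1/\eta)$. The loads are $O(\sigma)$ at $A$ and $D$, $a+O(\varepsilon)$ at $H$, at most $1/\mu$ at the throttles, and at most $3\beta$ at the gates. All are less than $\bar\rho$. The means at $A$ are $1/n$ and $\kappa/n$, and every other station has a single mean. It remains to prove transience.

**Typical paths.** From now on we divide the clocks and marks by $n$. Call a job *regular* if, in each of its stays and for each $k$, the first $k$ marks have a sum within $\zeta$ of $k/n$, and the first $k$ service requirements have a sum within $\zeta$ of $\int_0^{k/n}w$. By Kolmogorov's inequality, the probability of being irregular tends to $0$ as $n\to\infty$. So does the expected work carried by an irregular job, because the total work of a job has a second moment bounded in $n$.

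Start with $\lfloor\lambda_iT_0\rfloor$ jobs of type $i$ in the trap, $1\le i\le4$, and no others. This state is accessible from the empty state.

The departures from a throttle form a Poisson process of rate $\mu$ evaluated at its cumulative busy time. The exits from the trap form a Poisson process of rate $\varepsilon^3$ evaluated at the cumulative service given to trapped jobs. For large $n$ and then large $T_0$, the following hold with positive probability for all $t\ge0$.

- **(F1)** At argument $t$, each of these Poisson processes and each arrival process is within $\zeta(t+T_0)$ of its mean.
- **(F2)** The number and the total work of the irregular jobs that have entered by time $t$ are at most $\zeta(t+T_0)$.

We work on this event. Fix a scale $T\ge T_0$ and consider times up to $100T$, by which at most $200T$ jobs have entered. We write $o(1)$ for a quantity that tends to $0$ with $\zeta$, for fixed $\theta$ and $\sigma$, uniformly in $T$ and the path. We write $o(T)$ for $o(1)\,T$.

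Suppose that a regular job begins a stay of length $\ell$ and profile $w$ at the reading $x$. By Lemma 2.1 it completes the stay at the reading $x+\ell+o(1)$, and by time $t$ it has received in this stay the amount of service
$$\int_0^{\phi(t)-x}w(u)\,du+o(1). \tag{3.1}$$
By (F2), the busy time of $H$, $A$, $D$ or a gate during any interval is the sum of the increments of (3.1) over the stays of regular jobs, up to $o(T)$.

**Lemma 3.1.** (a) *Fix $x>0$. Of any set of regular jobs that begin stays of length at least $x$ at a station during $[s,t]$, all but $(t-s)/x+o(T)$ do so at readings in $[\phi(t)-x,\phi(t)]$.*

(b) *Suppose that an initial part of a busy period of a gate involves at most $k$ regular jobs on their second passage. Then its length is at most $2\beta k+o(T)$. In particular, it is always $O(\eta T)$.*

(c) *Fix a stream, and let $t-s\ge2cT$ and $K\delta\le cT/2$. Suppose that every busy period that meets $[s,t]$, at a gate used by this stream, has length at most $\delta$ up to time $t$. Then every job of the stream that arrived before $t-2K\delta-o(T)$ has reached $H$ by time $t$.*

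*Proof.* (a) By (3.1), each exceptional job receives at least $x-o(1)$ units of service during $[s,t]$.

(b) Let $d$ be the length. The throttles deliver at most $2\mu d+o(T)$ jobs to the gate during this time. Hence
$$d\le 2\beta\cdot2\mu d+\beta k+o(T)=d/2+\beta k+o(T).$$

(c) Let the stream use $m$ gates, and set $s_{m+1}=t$. For $j=m,\dots,1$, let $s_j'$ be the start of the busy period of $G_j$ in progress at time $s_{j+1}$. Let $s_j$ be the start of the busy period of the stream's $j$th throttle in progress at time $s_j'$. If the station in question is empty, we take the given time itself.

The stations are empty in succession at, or just before, the times $s_1\le s_1'\le s_2\le\cdots$. Thus every job of the stream that arrived before $s_1$ has reached $H$ by time $t$.

Let $M_j(u)$ count the departures from the $j$th throttle before time $u$. Then
$$M_j(s_j')\ge M_j(s_j)+\mu(s_j'-s_j)-o(T),\qquad M_{j+1}(s_{j+1})\ge M_j(s_j')-o(T).$$
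Moreover, up to $o(T)$, $M_1(s_1)$ is the number of arrivals before $s_1$, while $M_m(s_m')$ is at most the number of arrivals before $t$. The stream has rate at most $1$. So $p=\sum_j(s_j'-s_j)$ satisfies
$$\mu p\le t-s_1+o(T).$$
In particular, $p\le cT+o(T)$. If $s_1\le s$, we would get $t-s\le p+K\delta<2cT$, which is impossible. Hence $s_1>s$ and $t-s_1\le p+K\delta$. It follows that $t-s_1\le2K\delta+o(T)$. ∎

### 3.2. Transience of the networks

We say that the network is *charged at scale $T$* at a time $t_0\le2T$ if

- the trap contains between $(1-\theta)\lambda_iT$ and $(1+\theta)\lambda_iT$ jobs of type $i$, for $1\le i\le4$;
- at most $\varepsilon\eta T$ jobs of types $1$ to $4$ are outside the trap;
- at most $\varepsilon T$ jobs of type $0$ are in the network.

*Proof of Theorem 1.3.* The network is charged at scale $T_0$ at time $0$. We show that a network charged at scale $T\ge T_0$ becomes charged at a scale $T'\ge4T$, at least $4T$ time units later and without emptying in between. The theorem then follows by induction and Lemma 2.2.

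(1) *Release.* There are $O(\eta T)$ jobs of types $1$ to $4$ up to time $100T$. By (F1), the total service given to trapped jobs is therefore $O(\eta T/\varepsilon^3)=O(\varepsilon T)$. Since $a<1/2$, station $H$ is empty at some time $t_1\in[t_0,t_0+O(\varepsilon T)]$.

By then all jobs trapped at time $t_0$ have entered $A$ or $D$. Call such a job a *member* if it is regular and entered at a reading within $\sigma h_1$ of the reading of that station at time $t_1$. By Lemma 3.1(a), all but
$$O\big(\varepsilon T/(\sigma h_1)\big)=O(\sigma\eta T)$$
of them are members.

Let $t_2$ be the first time after $t_1$ at which $A$ is empty or its clock has advanced by more than $3\sigma/\eta$. The total work at $A$ and $D$ up to time $100T$ is $O(\sigma T)$, so $t_2-t_0=O(\sigma T)$. Consequently, only $O(\sigma\eta T)$ non-members of types $1$ to $4$ are present during $[t_0,t_2]$. For small $\sigma$ this is less than $\theta^3\eta T$.

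In particular, at most $2\eta T$ jobs are served at $A$ during $[t_1,t_2]$, and (3.1) gives $t_2-t_1\le7\kappa\sigma T$. This is too short for the clock of $D$ to advance by $19\kappa\sigma/\eta$, given the service that the members of type $1$ would then receive. So they all remain at $D$ until $t_2$. For $t_1\le s<t\le t_2$ we obtain
$$t-s=(1\pm C\theta)\,\eta T\,\big(\phi_D(t)-\phi_D(s)\big)+o(T). \tag{3.2}$$
Here and in the next step, $C$ depends only on $\kappa$, and $\pm z$ stands for a number of absolute value at most $z$.

(2) *Compression.* Let $i\in\{1,2\}$, and write $h=h_i$, $r=r_i$ and $b=\lambda_{i+1}T$. Let $P$ be the set of members of type $i+1$, and $Q$ the set of members of higher types. Suppose that the jobs of $P$ begin $W_i$, and those of $Q$ begin $\Lambda_i$, at readings of $\phi_A$ in an interval of length $x\le2\sigma h$. Shift the clock so that this interval is $[-x,0]$. If $i=2$, suppose also that the members of type $2$ have already left.

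We claim that the jobs of $Q$ complete $\Lambda_i$ after $P$ has left, at readings in an interval of length
$$q^rx+o(1). \tag{3.3}$$

Apart from $P$, at most $C\theta b$ jobs are served at $A$ during this stage. Let $s<t$ be times at which $P$ is present, with readings $0<u\le v\le u+2h$. By (3.1),
$$t-s=(1\pm C\theta)\,b\int_u^v w_i\ \pm\ Cbx+o(T). \tag{3.4}$$
The term $Cbx$ can be dropped if $[u,v]$ is at distance more than $x$ from the multiples of $h$.

Suppose that a job of $Q$ leaves $A$ for its $(k+1)$st loop at the reading $2kh+h/2+e$, where $|e|\le h/4$. This holds for $k=0$. By (3.2) and the choice of $d_i$, its stay at $D$ takes the time
$$(1\pm C\theta)\,b\,(1+\kappa)h/2+o(T).$$
The integral of $w_i$ from $2kh+h/2+e$ to $2kh+3h/2+e'$ is $(1+\kappa)h/2-e+\kappa e'$ for $|e'|\le h/2$. Comparing with (3.4) and using the monotonicity of the clock, we see that the job returns at a reading $2kh+3h/2+e'$ with
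$$e'=e/\kappa\pm C(\theta+\sigma)h+o(1).$$
For small $\theta$ and $\sigma$ we have $|e'|\le qh/4$. The following stay at $A$ ends at the reading $2(k+1)h+h/2+e'+o(1)$, so the assumption is reproduced.

Now compare two jobs of $Q$ in the same loop, and let their readings on leaving $A$ differ by $z$. They leave while $w_i=1$. By (3.4), their departure times differ by at most $(1+C\theta)bz+o(T)$. Applying (3.2) on entering and on leaving $D$, we get a bound of the same form for their return times. They return while $w_i=\kappa$. By (3.4), their readings on returning differ by at most
$$(1+C\theta)z/\kappa+o(1)\le qz+o(1).$$
Iterating over the $r$ loops proves (3.3).

The last returns take place while $P$ is still present. The last stays end at readings in $[2rh+h/4,\,2rh+3h/4]$, after $P$ has left. This proves the claim and shows that $A$ is busy throughout.

We apply the claim with $i=1$ and $x=\sigma h_1$. Its conclusion supplies the hypotheses for $i=2$. Over both stages the clock of $A$ advances by at most
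$$(2r_1+1)h_1+(2r_2+1)h_2<3\sigma/\eta .$$
So every loop takes place before $t_2$, as required for (3.2).

The members of type $4$ thus leave $A$ at readings in an interval of length at most $2\sigma h_2q^{r_2}+o(1)$. By (3.1), they enter $G_1$ during a time interval of length at most $q^{r_2}T$. Let $u_1$ be the time at which the last of them enters. Then
$$\sigma T\le u_1-t_0=O(\sigma T),$$
where the lower bound accounts for the service of the members of type $2$. By Lemma 3.1(b), all busy periods of gates considered below begin after $t_0$.

Call a job *new* if it arrives after $u_1$, and *old* if it is present at some time in $[t_0,u_1]$. There are $O(\sigma\eta T)$ old non-members of types $1$ to $4$.

(3) *The convoy.* Set $\delta_j=q^{r_2}\eta^{-4(j-1)}$. Since $r_2\ge q^{-1/\sigma}$ and $K=O(\sigma^{-16})$, for small $\sigma$ we have
$$\eta^{-3}\delta_j\le\beta/10,\qquad 1\le j\le K .$$

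Initially the *convoy* consists of the members of type $4$. Suppose that it enters $G_j$ during an interval of length at most $\delta_jT$, ending at time $u_j$. By Lemma 3.1(a), after discarding at most $\eta^3T+o(T)$ jobs from it, we may assume that all its entry readings are within $\eta^{-3}\delta_j$ of the reading at time $u_j$.

The remaining jobs leave at readings in an interval of length $\eta^{-3}\delta_j+o(1)$. There are at most $200T$ jobs in all. By (3.1), the convoy therefore leaves during a time interval of length at most $\delta_{j+1}T$. Let $u_{j+1}$ be the time at which its last job leaves. Altogether we discard $O(\eta^2T)$ jobs, so the convoy always has at least $0.9\lambda_4T$ jobs.

A regular job that enters $G_j$ after $u_j$ on its first passage has a stay of length $2\beta$, whereas the convoy has stays of length $\beta$. It therefore leaves after $u_{j+1}$. By induction,
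$$\text{no new regular job leaves }G_j\text{ by time }u_{j+1}. \tag{3.5}$$

Put $\tau=\beta\lambda_4T$. The service received by the convoy gives $u_{j+1}-u_j\ge\tau/2$. By (3.5), only old regular jobs are on their second passage during this period, and there are at most $1.1\lambda_4T$ of them. Lemma 3.1(b) then gives $u_{j+1}-u_j\le3\tau$. From the definitions of $L$ and $K$,
$$4T\le u_{L+1}-u_1\le27T,\qquad 4cT\le u_{K+1}-u_{L+1}\le aT. \tag{3.6}$$
In particular, $u_{K+1}\le31T$.

(4) *The trap.* Let $t^*$ be the first time, from $u_{K+1}$ on, at which $H$ contains fewer than $\varepsilon T$ jobs of type $0$. Station $H$ is busy on $[u_{K+1},t^*)$, and its total work up to a time $t\le 100T$ is at most $at+O(\varepsilon T)$. Hence $t^*\le64T$.

Every reading that the clock of $H$ passes during $[u_{K+1},t^*]$ is covered by the stays of at least $\varepsilon T-o(T)$ regular jobs of type $0$. There are at most $200T$ such stays, each of length $a+o(1)$. So the clock advances by $O(1/\varepsilon)$. By (3.1), the trapped jobs receive $O(\eta T/\varepsilon)$ units of service during this interval. By (F1),
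$$O(\varepsilon^2\eta T)\text{ jobs leave the trap during }[u_{K+1},t^*]. \tag{3.7}$$

It follows that, apart from the final convoy, only $O(\sigma\eta T)$ jobs are on their second passage during $[t_0,t^*]$. By Lemma 3.1(b), the busy periods of the gates have length at most $3\tau$ up to time $t^*$. Those that do not involve the convoy have length $O(\sigma\eta T)$.

Apply Lemma 3.1(c) to type $0$, with $s=u_{L+1}+3\tau$, $t=t^*$ and $\delta=O(\sigma\eta T)$. Its hypotheses hold by (3.6). We find that all jobs of type $0$ that arrived in $(u_1,u_{L+1}]$ have reached $H$ by time $t^*$.

By (3.5), the regular ones among them reached $H$ after $u_{L+1}$. All but $\varepsilon T$ of them have completed their service there by time $t^*$. With (3.6) this gives $t^*-u_{L+1}\ge3aT$, and hence
$$t^*\ge u_{K+1}+2aT. \tag{3.8}$$

(5) *Recharging.* Consider the jobs that left the trap before $u_{K+1}$. Since the total work at $A$ and $D$ is $O(\sigma T)$, these two stations are simultaneously empty at some time between $u_{K+1}+3\tau$ and $u_{K+1}+O(\sigma T)$. From that time we wait successively for $G_1,\dots,G_K$ to become empty. Each wait takes $O(\sigma\eta T)$.

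Thus, by a time $s=u_{K+1}+O(\sigma T)$, these jobs have left the network and the busy periods of the gates involving them have ended. By (3.8), $t^*-s\ge2cT$.

By (3.7) and Lemma 3.1(b), we may now apply Lemma 3.1(c) to both streams on $[s,t^*]$, with $\delta=O(\varepsilon^2\eta T)$. Every job that arrived before $t^*-O(\varepsilon^2T)$ has therefore reached $H$ by time $t^*$.

Set $T'=t^*-u_1$. Then $T'\ge4T$ by (3.6), and $t^*\le2T'$ because $u_1\le3T$. At time $t^*$ the following hold.

- The network contains at most $\varepsilon T+O(\varepsilon^2T)\le\varepsilon T'$ jobs of type $0$.
- By (3.7), the number of jobs of types $1$ to $4$ outside the trap is $O(\varepsilon^2\eta T)\le\varepsilon\eta T'$.
- By (3.5) and (3.7), the trap contains all but $O(\varepsilon^2\eta T)$ of the new jobs of types $1$ to $4$. It contains $O(\sigma\eta T)$ old jobs. So it holds $\lambda_iT'+O(\sigma\eta T)$ jobs of type $i$, which for small $\sigma$ lies between $(1-\theta)\lambda_iT'$ and $(1+\theta)\lambda_iT'$.

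Hence the network is charged at scale $T'$ at time $t^*$. It has not emptied, since the convoy is present until $u_{K+1}$ and $H$ is busy from then until $t^*$. ∎
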